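# Dynamic Embeddings into $\ell_p$ with Optimal Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banihashem, Hajiaghayi, Kowalski, Olkowski and Springer maintain an embedding of a decremental graph into $\ell_p$ with expected distortion $O(\log^3 n)$ in almost-linear total time. We achieve distortion $O(\log n)$ in dimension $O(\log n)$, also in almost-linear total time. Our guarantee holds with high probability for all pairs, all times and all $p$ simultaneously. Both bounds are optimal for fixed finite $p$, even for static graphs. We also maintain tree embeddings with optimal expected stretch $O(\log n)$. For fully dynamic graphs we obtain distortion $O_\eta(\log n)$ with update and query time about $n^\eta$, for every fixed $\eta>0$.

## 1. Introduction

### Model

The graph $G=(V,E)$ is undirected, with $n$ vertices, at most $m\ge n$ edges, and integer weights in $[1,W]$. An oblivious adversary performs $Q$ updates.

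- A *decremental* update increases a weight or deletes an edge.
- A *fully dynamic* update inserts or deletes an edge. Here the graph starts empty, and we amortize over $n\le Q\le n^{O(1)}$ updates.

Let $\Delta$ be the least power of two that is at least $nW$, and put
$$d(x,y)=\min\{\Delta,\operatorname{dist}_G(x,y)\}.$$
For connected graphs this is the shortest-path metric. An embedding is maintained *explicitly* if every change to it is output.

Logarithms are binary, and $L=\lceil\log n\rceil$. "Whp" means with probability at least $1-n^{-c}$ for any desired constant $c$. Arithmetic and uniform sampling have unit cost. For union bounds we assume $\log W\le n^{O(1)}$.

### Previous results

**Static graphs.** Bourgain [6] proved that distortion $O(\log n)$ is always achievable. Abraham, Bartal and Neiman [1] achieved it in dimension $O(\log n)$. They also showed that, for fixed finite $p$, this dimension is necessary at this distortion. Expanders require distortion $\Omega((\log n)/p)$ [13, 14]. For probabilistic tree embeddings the optimal expected stretch is $\Theta(\log n)$ [4, 9].

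**Dynamic graphs.** The best bounds we know of are the following. *Expected distortion* compares $\mathbb E\|\rho(u)-\rho(v)\|_p$ with $d(u,v)$. It does not assert that any single outcome is a good embedding.

- Banihashem et al. [2] explicitly maintain a decremental embedding into $\ell_p$ with expected distortion $O(\log^3n)$, dimension $O(\log\Delta)$, and total time $O((m^{1+o(1)}\log^2W+Q\log n)\log\Delta)$. An earlier claim of $O(\log^2 n)$ was corrected by the authors.
- Banihashem et al. [3] give a fully dynamic embedding for each integer $i\ge2$. It has expected distortion $O(\log n)^{2i}\,O(\log\Delta)^{i-1}$, update time $m^{1/i+o(1)}$, and query time $O(i\log n\log\Delta)$.
- Forster, Goranci and Henzinger [10] maintain tree embeddings. Decrementally they achieve expected stretch $O(\log^2n\log\Delta)$ in almost-linear total time. Fully dynamically they achieve $O(\log n)^{2i-1}O(\log\Delta)^{i-1}$ with update time $m^{1/i+o(1)}\log^{O(i)}\Delta$.

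### New results

**Theorem 1 (main theorem).** *Let $1\le k\le L$ be an integer. In a decremental graph one can explicitly maintain $\rho:V\to\mathbb R^D$, with $D=O(n^{1/k}\log n)$, so that whp:*

1. *at all times and for every $p\in[1,\infty]$, the map $\rho$ has distortion $O(k\,n^{1/(kp)})$ in $\ell_p$;*
2. *the total time is $O(Q)+m\,n^{1/k+o(1)}\log^2\Delta$;*
3. *each coordinate of each vertex changes $O(\log^3 n\log\Delta)$ times.*

*In particular, $k=L$ gives **distortion $O(\log n)$, dimension $O(\log n)$, and total time $O(Q)+m^{1+o(1)}\log^2\Delta$**.*

The expansion bound holds with probability one, so the expected distortion obeys the same bound. Theorem 1 thus improves the main theorem of [2] in distortion, in the type of guarantee, and in the dependence of dimension and time on $W$. For $p\le\log n$, the choice $k=\lceil(\log n)/p\rceil$ gives the optimal distortion $O((\log n)/p)$ in dimension $O(2^p\log n)$.

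**Theorem 2 (trees).** *In a decremental graph one can explicitly maintain a rooted tree $T$, with leaf set $V$ and height $O(\log\Delta)$, such that at every time and for all $u,v$,*
$$d_T(u,v)\ge d(u,v),\qquad \mathbb E\,d_T(u,v)\le O(\log n)\,d(u,v).$$
*Whp the total time is $O(Q)+m^{1+o(1)}\log^{O(1)}\Delta$, and the root path of each leaf changes $\log^{O(1)}\Delta$ times.*

In the fully dynamic model, explicit maintenance requires $\Omega(n)$ time per update [2]. So, as in [3], the embedding is accessed by queries.

**Theorem 3 (fully dynamic, optimal distortion).** *Fix $\eta>0$. There is a fully dynamic structure representing a map $\rho:V\to\mathbb R^{O(\log n)}$ that whp has distortion $O_\eta(\log n)$ in every $\ell_p$ at all times. Whp its amortized update time, and the time to return $\rho(x)$, are $n^\eta\log^{O_\eta(1)}\Delta$.*

**Theorem 4 (fully dynamic, fast queries).** *Fix an integer $i\ge1$. There is a fully dynamic embedding into $\ell_p$ that is non-contracting whp and expands each pair by $O(\log^i n)$ in expectation. Whp its amortized update time is $m^{1/i+o(1)}\log^{O_i(1)}\Delta$. Its query time is $O(\log n\log\Delta)$.*

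For polynomial weights and fixed $i$, Theorem 4 improves the $O(\log^{3i-1}n)$ of [3] to $O(\log^i n)$ with the same time bounds. Theorem 3 reaches the optimal order at the price of slower queries.

### Ideas and credit

As [2] points out, approximate distances to a set need not be Lipschitz. This blocks a direct use of Bourgain's embedding. However, a Lipschitz function stays Lipschitz when distances increase. We therefore keep a Lipschitz lower bound on distance and raise it by cones of random height. This changes each vertex only polylogarithmically many times (Section 2). We then compute each vertex's image from its own labels alone (Sections 3 and 4).

Lipschitz approximate distances were studied in the static parallel setting in [16]. The recent interior-point algorithm of [8] keeps feasible distance potentials implicitly, shifting entire cuts at once. We need explicit values with few changes at each vertex.

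We also use several known ideas: geometric radii [4], random thresholds [7, 9], randomly signed distances to a boundary [15], weighting scales by local growth [1, 12], and recursion from decremental to fully dynamic structures [10, 11]. The only nonelementary result used in our proofs is the following.

**Theorem A (Bernstein, Probst Gutenberg, Saranurak [5]).** *In an undirected weighted graph undergoing edge deletions, for any $\delta>1/\operatorname{polylog}n$, one can deterministically and explicitly maintain $(1+\delta)$-approximate distances from a fixed source in total time $m^{1+o(1)}\operatorname{polylog}W$.*

**Normalization.** We round all weights up to powers of two, which changes distances by a factor of at most two. A decremental sequence then has $O(m\log\Delta)$ effective updates. The others are discarded in $O(Q)$ total time.

Sections 2–4 never use that $\Delta$ exceeds the diameter. They apply to any power of two $\Delta$ with $\Omega(\log n)\le\log\Delta\le n^{O(1)}$, ignoring edges heavier than $\Delta$. We set $d(x,\emptyset)=\Delta$.

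## 2. Decremental Lipschitz distance labels

**Lemma 1.** *Let $S\subseteq V$ and $1/\operatorname{polylog}n\le\delta<1$. In a decremental graph one can deterministically and explicitly maintain values $e(x)$ with*
$$(1-\delta)\,d(x,S)\le e(x)\le d(x,S)$$
*in total time $mn^{o(1)}\log^2\Delta$.*

*Proof.* Put $\delta'=\delta/5$. For each $R=1,2,4,\dots,\Delta$, form a graph $G_R$ as follows. Join a new source to $S$ by edges of weight zero, delete edges heavier than $R$, and round each weight up to a positive multiple of $\delta'R/n$.

After rescaling, the weights are integers of size $O(n/\delta)$. Each edge has $O(\log n)$ possible weights. Represent it by one subdivided parallel copy per possible weight, so that increases become deletions. Apply Theorem A to $G_R$ with accuracy $\delta'$.

The source distance of $x$ in $G_R$ is at least $\operatorname{dist}_G(x,S)$. If $R/2<\operatorname{dist}_G(x,S)\le R$, it is at most $(1+2\delta')\operatorname{dist}_G(x,S)$. So for $x\notin S$, the minimum of $\Delta$ and all the estimates lies between $d(x,S)$ and $(1+\delta)d(x,S)$. Divide it by $1+\delta$, and put $e=0$ on $S$.

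Forwarding an update to all scales, or recomputing one minimum, takes $O(\log\Delta)$ time. The time bound follows. ∎

**Lemma 2.** *Let $S\subseteq V$ and $1/\operatorname{polylog}n\le\varepsilon\le1$. In a decremental graph one can explicitly maintain $z:V\to[0,\Delta]$ so that after every update, with probability one,*
$$|z(x)-z(y)|\le d(x,y),\qquad \frac{d(x,S)}{1+\varepsilon}\le z(x)\le d(x,S).$$
*Whp every value $z(x)$ changes $O(\varepsilon^{-1}\log n\log\Delta)$ times, and the total time is $mn^{o(1)}\log^2\Delta$.*

*Proof.* Run Lemma 1 with $\delta=\varepsilon/6$. Let $J=\lceil C\log n\rceil$ for a large constant $C$, and start with $z\equiv0$.

Initially and after each update, while some $v$ has $z(v)<(1-2\delta)e(v)$, perform the following *repair at $v$*. Draw a fresh $X$ with $\Pr[X=t]=2^{-t-1}$ for $t=0,1,\dots$, and set
$$s=\frac{\delta e(v)}J,\qquad h=(1-\delta)e(v)+s\min\{X,J\},$$
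$$z(x)\leftarrow\max\{z(x),\,h-d(v,x)\}\quad\text{for all }x.$$

*Correctness.* A maximum of 1-Lipschitz functions is 1-Lipschitz. Since $h\le e(v)\le d(v,S)$, we also have $h-d(v,x)\le d(x,S)$. Thus repairs preserve the Lipschitz property and the upper bound. Graph updates preserve them too, since distances only increase. When the loop ends,
$$z(x)\ge(1-2\delta)(1-\delta)\,d(x,S)\ge d(x,S)/(1+\varepsilon).$$

*Number of repairs.* In a repair $e(v)>0$, so $d(v,S)\ge1$ and $e(v)\ge1/2$. Every vertex $x$ that is raised has old value $z(x)<h\le e(v)$. Hence its old value satisfies
$$1+z(x)\le3e(v).\tag{1}$$
The value $z(v)$ rises by at least $\delta e(v)$, so $1+z(v)$ grows by a factor of at least $1+\delta/3$. There are therefore $O(n\delta^{-1}\log\Delta)$ repairs in total. Whp none of them has $X\ge J$.

*Changes at one vertex.* Fix $x$. Just before $X$ is drawn in a repair, let $t\ge0$ be the least integer with
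$$(1-\delta)e(v)+st-d(v,x)>z(x).$$
If $t\ge J$, then $x$ can be raised only when $X\ge J$. If $t<J$, call the repair *short* when $X=t$ and *long* when $X>t$. These are exactly the outcomes that raise $x$, and both have conditional probability $2^{-t-1}$.

A long repair raises $z(x)$ by at least $s$. By (1), it multiplies $1+z(x)$ by at least $1+\delta/(3J)$. So the number $b$ of long repairs is always $O(J\delta^{-1}\log\Delta)$.

Let $a$ count the short repairs. Short and long repairs are equally likely given the past, so $(3/2)^a(1/2)^b$ is a martingale with initial value 1. By Markov's inequality, whp $a=O(b+\log n)$ at the end. A union bound over $x$ gives the bound on changes.

*Implementation.* If $x$ is raised, then $d(v,x)<\Delta$. Every $y$ on a shortest $v$–$x$ path is also raised, because
$$z(y)\le z(x)+d(x,y)<h-d(v,x)+d(x,y)=h-d(v,y).$$
A repair can therefore be performed by Dijkstra's algorithm from $v$, scanning only edges at raised vertices. This costs $O((1+\deg x)\log n)$ per raised vertex $x$. The total is $O(m\varepsilon^{-1}\log^2n\log\Delta)$ whp.

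Since $z$ never decreases, a vertex can newly violate the loop condition only when its estimate $e$ changes. So violations are found within the time of Lemma 1. ∎

## 3. From labels to an optimal embedding

We work in slightly greater generality, which Section 5 will need.

A **$\gamma$-kernel**, for $\gamma\ge1$, is a function $K:V\times V\to[0,\Delta]$ satisfying
$$K(x,x)=0,\qquad K(x,y)\ge d(x,y),\qquad |K(x,y)-K(x',y)|\le\gamma\,d(x,x').$$
It need not be symmetric. Write $K(x,S)=\min_{y\in S}K(x,y)$, with $K(x,\emptyset)=\Delta$, and $B(x,r)=\{y:K(x,y)\le r\}$.

An **$\alpha$-label** for $S$ is a $\gamma$-Lipschitz function $z_S$ with
$$K(x,S)/\alpha\le z_S(x)\le K(x,S).$$
Lemma 2 supplies such labels for $K=d$ and $\gamma=1$. Unless stated otherwise, we use $\varepsilon=1/(200L)$ and $\alpha=1+\varepsilon$.

Fix a kernel and an integer $1\le k\le L$, and put $q=n^{1/k}$. A **sample** consists of a uniform $\beta\in[1,2)$ and sets $S_0,\dots,S_k$. Each vertex joins $S_j$ with probability $\pi_j=q^{-j}/2$. All these choices are independent. A label may depend on its set and on private randomness, but not on $\beta$ or on the signs introduced below.

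**Lemma 3.**

(a) *For any $x$ and $R>0$, the radius $r=\beta R$ satisfies $|B(x,\alpha^2r)|\le2|B(x,r)|$ with probability at least $3/4$.*

(b) *For any $\emptyset\ne A\subseteq A'\subseteq V$ there is an index $j$ with two properties. First, $S_j\cap A'=\emptyset$ with probability at least $1/2$. Second, with probability at least $|A|/(4q|A'|)$, the set $S_j\cap A'$ is a single point and that point lies in $A$.*

*Proof.* (a) The function $h(r)=\log|B(x,r)|$ is nondecreasing with values in $[0,L]$. Also $\alpha^2r\le r+6\varepsilon R$, and
$$\mathbb E[h(r+6\varepsilon R)-h(r)]=\frac1R\left(\int_{2R}^{2R+6\varepsilon R}h-\int_R^{R+6\varepsilon R}h\right)\le6\varepsilon L<\frac14.$$
Apply Markov's inequality.

(b) Take the least $j$ with $q^j\ge|A'|$. Then $1/(2q)\le\pi_j|A'|\le1/2$. The two probabilities are $(1-\pi_j)^{|A'|}\ge1/2$ and $|A|\pi_j(1-\pi_j)^{|A'|-1}\ge|A|\pi_j/2$. ∎

### One coordinate

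We compress the $k+1$ labels of a sample into one number. Let $\psi$ equal 1 on $[1/2,3]$, vanish outside $[1/4,4]$, and interpolate linearly in between. It is 4-Lipschitz.

Let $R$ range over the powers of two in $[1/16,\Delta]$. Choose independent uniform signs $\xi_R$ and $\xi_{R,j}$. For $z\in\mathbb R^{k+1}$ define
$$g_R(z)=\min\Big\{\frac R2,\ \min_j|z_j-\beta R|\Big\},\qquad \lambda_R(z)=1+\sum_j\psi(z_j/R),$$
$$\chi_R(z)=\xi_R\prod_{j:\,z_j\le\beta R}\xi_{R,j},\qquad \Phi(z)=\sum_R\lambda_R(z)\,\chi_R(z)\,g_R(z).$$

**Lemma 4.** *For every outcome, $\Phi$ is $20(k+1)$-Lipschitz with respect to $\|\cdot\|_\infty$.*

*Proof.* First, $\chi_Rg_R$ is 1-Lipschitz. This is clear for two points $z,z'$ with the same sign. If their signs differ, then $\beta R$ lies between $z_j$ and $z'_j$ for some $j$, so $g_R(z)+g_R(z')\le|z_j-z'_j|$.

Fix $z$, and let $\nu_R$ count its coordinates in $[R/4,4R]$. If $\nu_R=0$, the $R$-th summand is constant near $z$.

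Otherwise $\lambda_R(z)\le1+\nu_R$, and for $z'$ near $z$ we have $|\lambda_R(z')-\lambda_R(z)|\le(4\nu_R/R)\|z'-z\|_\infty$. Since $g_R\le R/2$, the summand changes by at most
$$(1+\nu_R+2\nu_R)\|z'-z\|_\infty\le4\nu_R\|z'-z\|_\infty.$$
Each coordinate is counted at no more than five scales, so $\sum_R\nu_R\le5(k+1)$. Thus the pointwise Lipschitz constant of $\Phi$ is at most $20(k+1)$ everywhere. The global bound follows along line segments. ∎

Put $z(x)=(z_{S_0}(x),\dots,z_{S_k}(x))$ and $F(x)=\Phi(z(x))$.

**Lemma 5.** *For all $u\ne v$,*
$$\Pr\big[\,|F(u)-F(v)|\ge d(u,v)/256\,\big]\ge\frac1{32q}.$$

*Proof.* Choose the scale $R$ with $8R<d(u,v)\le16R$, and put $r=\beta R$. Then $4R<\Delta$. The balls $B(u,4R)$ and $B(v,4R)$ are disjoint, because $K\ge d$.

Reveal the sets $S_j\cap B(u,4R)$. They determine the numbers $y_j=\min\{K(u,S_j),4R\}$. Let $\nu$ count the indices with $y_j\in[3R/4,3R]$, and put $\theta=R/(8(\nu+1))$.

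Only these $\nu$ numbers can be within $\theta$ of $r$. The probability that one of them is so close is at most $2\theta\nu/R\le1/4$. Together with Lemma 3(a), this shows that with probability at least $1/2$,
$$|y_j-r|\ge\theta\ \text{ for all }j,\qquad |B(v,\alpha^2r)|\le2|B(v,r)|.\tag{2}$$
Fix $\beta$ satisfying (2).

*The summand at $u$ is large.* The number $\min\{z_j(u),4R\}$ differs from $y_j$ by at most $4\varepsilon R$. This is at most $\theta/2$, because $\nu+1\le3L$. Consequently:

- $z_j(u)\le r$ if and only if $y_j\le r$;
- $g_R(z(u))\ge\theta/2$;
- each of the $\nu$ counted indices has $z_j(u)\in[R/2,3R]$, so $\lambda_R(z(u))\ge\nu+1$.

Hence $\lambda_R(z(u))\,g_R(z(u))\ge R/16\ge d(u,v)/256$.

*The threshold patterns differ.* Apply Lemma 3(b) to $A=B(v,r)$ and $A'=B(v,\alpha^2r)$, and let $j$ be the resulting index. Since $A'\subseteq B(v,4R)$, nothing in $A'$ has been revealed.

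With probability at least $1/2$, the set $S_j$ misses $A'$, which forces $z_j(v)>r$. With probability at least $1/(8q)$, it meets $A$, which forces $z_j(v)\le r$. The side of $r$ containing $z_j(u)$ is already determined. So with probability at least $1/(8q)$, exactly one of $z_j(u)$ and $z_j(v)$ is at most $r$.

*The signs.* Condition on such a sample and on all labels. Then $\chi_R(z(u))$ and $\chi_R(z(v))$ are products of different nonempty sets of independent signs. They are therefore independent and uniform. Condition further on $\chi_R(z(v))$ and on the signs of all other scales. Now
$$F(u)-F(v)=c+a\,\chi_R(z(u))$$
for fixed numbers $c$ and $a\ge d(u,v)/256$. At least one of the two signs gives absolute value at least $a$.

The overall probability is at least $\frac12\cdot\frac1{8q}\cdot\frac12$. ∎

Let $\rho$ consist of $D=\lceil Cq\log n\rceil$ independent copies of $F$, for a large constant $C$. By a Chernoff bound, whp every pair satisfies the inequality of Lemma 5 in at least $D/(64q)$ coordinates. With Lemma 4 this gives, for all $u,v$ and all $p\in[1,\infty]$,
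$$\Big(\frac D{64q}\Big)^{1/p}\frac{d(u,v)}{256}\ \le\ \|\rho(u)-\rho(v)\|_p\ \le\ 20(k+1)\gamma D^{1/p}d(u,v).\tag{3}$$
The distortion is $O(\gamma kq^{1/p})$.

**Proof of Theorem 1.** Draw the $D$ samples and all signs once. Maintain the $D(k+1)$ labels by independent copies of Lemma 2. When a label of $x$ changes, recompute the affected coordinate of $\rho(x)$ in $O(k\log\Delta)$ time.

Whp each label changes $O(\log^2n\log\Delta)$ times at each vertex. This and the time bound of Lemma 2 give items 2 and 3.

The update sequence is independent of our random choices, so (3) holds whp at each fixed time, with $\gamma=1$. A union bound over the $O(m\log\Delta)$ effective updates gives item 1. ∎

## 4. Tree embeddings

### Reading a center from labels

Identify vertices with distinct $L$-bit strings. For a set $S$, let $S^{b,i}$ consist of its members whose $b$-th bit is $i$. Keep labels for $S$ and for all $2L$ sets $S^{b,i}$.

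For a vertex $c$ with bits $c_1,\dots,c_L$, define
$$z_{S,c}(x)=\min_b z_{S^{b,1-c_b}}(x).$$
The sets in this minimum have union $S\setminus\{c\}$. So $z_{S,c}$ is an $\alpha$-label for $S\setminus\{c\}$. Say that $c$ **owns** $x$ in $S$ if $z_{S,c}(x)>\alpha z_S(x)$.

**Lemma 6.** *For any $\alpha\ge1$, a vertex $x$ has at most one owner $c$ in $S$. The owner satisfies $d(x,c)\le\alpha z_S(x)$, and it can be found from the labels of $x$ in $O(L)$ time.*

*Proof.* Ownership gives
$$K(x,S\setminus\{c\})\ge z_{S,c}(x)>\alpha z_S(x)\ge K(x,S).$$
So $c$ is the unique minimizer of $K(x,\cdot)$ on $S$, and $d(x,c)\le K(x,c)\le\alpha z_S(x)$. For every $b$,
$$z_{S^{b,c_b}}(x)\le K(x,c)<z_{S,c}(x)\le z_{S^{b,1-c_b}}(x).$$
Comparing the two labels for each bit thus gives the only possible owner, which we then test. ∎

### Proof of Theorem 2

Take $k=L$, so that $q\le2$. Draw $\tau=\lceil C\log\Delta\rceil$ independent samples $(\beta_t,S_{t,0},\dots,S_{t,L})$. For each of their sets, maintain the labels just described by independent copies of Lemma 2.

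Let $R$ range over the powers of two in $[1/8,\Delta/4]$. With $S=S_{t,j}$ and $r=\beta_tR$, say that $(t,j,c)$ **captures** $x$ at scale $R$ if
$$z_S(x)\le r\quad\text{and}\quad z_{S,c}(x)>\alpha r.$$
In that case $c$ owns $x$, and $d(x,c)\le\alpha r<3R$.

The *name* of $x$ at scale $R$ is the lexicographically first triple that captures it. If there is none, $x$ gets a name of its own. Vertices with the same name are at distance less than $6R$. In particular, all names at scale $1/8$ are distinct.

Let $T$ be the trie of the vertices' name sequences, read from the largest scale down. Give the edge above a node of scale $R$ length $8R$.

*Domination.* Let $R$ be the largest scale at which the names of $u$ and $v$ differ. Then $16R\le d_T(u,v)\le32R$. Either $R=\Delta/4$, or the names agree at scale $2R$. In both cases $d(u,v)\le12R\le d_T(u,v)$.

*Capture probability.* Fix $x$, $R$ and $t$. By Lemma 3, with probability at least $\frac34\cdot\frac1{16}>\frac1{22}$, some $S_{t,j}$ meets $B(x,\alpha^2r)$ in a single point $c$, and $c\in B(x,r)$. Since $\alpha^2r<\Delta$, the triple $(t,j,c)$ then captures $x$.

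*Expected stretch.* Fix $u\ne v$. Say that $(t,j)$ *splits* them at scale $R$ if some triple $(t,j,c)$ captures exactly one of them.

Condition on the labels for $S=S_{t,j}$. If $(t,j,c)$ captures $u$ but not $v$, then $c$ is the owner of $u$, which does not depend on $r$. Moreover,
$$z_S(u)\le r<z_S(v)\qquad\text{or}\qquad z_{S,c}(v)\le\alpha r<z_{S,c}(u).$$
The labels are 1-Lipschitz. Including the symmetric case, the splitting radii therefore lie in a set $Z\subseteq(0,\infty)$ of measure at most $4d(u,v)$, and $Z$ does not depend on $R$. Hence
$$\sum_RR\,\Pr[(t,j)\text{ splits at scale }R]\le\mathbb E\sum_R\big|Z\cap[R,2R)\big|\le4d(u,v).$$

Suppose the names of $u$ and $v$ differ at scale $R$. Either neither vertex is captured, or the first pair $(t,j)$ that captures one of them splits them. In the second case, samples $1,\dots,t-1$ all fail to capture $u$. That event has probability at most $(21/22)^{t-1}$ and is independent of sample $t$ and its labels. Therefore
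$$\mathbb E\,d_T(u,v)\le32\Big[\sum_{t\ge1}\big(\tfrac{21}{22}\big)^{t-1}(L+1)\cdot4d(u,v)+\Delta\big(\tfrac{21}{22}\big)^\tau\Big]=O(\log n)\,d(u,v).$$

*Maintenance.* The names of $x$ depend only on its $\log^{O(1)}\Delta$ labels. When one of them changes, recompute the names, remove $x$ from the trie and reinsert it. Lemma 2 bounds the number of changes and the total time. ∎

## 5. Fully dynamic graphs with optimal distortion

By (3), it suffices to maintain an $O_\eta(1)$-kernel $K$ for which $K(x,S)$ can be evaluated exactly.

Fix a large integer $s$, and put
$$N=4n^2,\qquad b=N^{1/s},\qquad\kappa=s^2,\qquad\sigma=4\cdot8^\kappa.$$

### 5.1 A decremental cover

A **bump** of scale $R$ is a function $\phi:V\to[0,1]$ with two properties:

- $|\phi(x)-\phi(y)|\le\operatorname{dist}(x,y)/R$ for all $x,y$;
- any two vertices in its support $\{x:\phi(x)>0\}$ are at distance at most $\sigma R$.

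**Lemma 7.** *There is an integer $\Lambda=O_s(N^{3/\kappa}\log^{O(1)}\Delta)$, with $\Lambda\ge\log N$, for which the following holds. In a graph with at most $M\le N$ vertices and edges, undergoing deletions, one can explicitly maintain the nonzero values of a family of bumps so that whp:*

1. *at all times, for every $x$ and every power of two $R\in[1,4\sigma\Delta]$, some bump of scale $R$ equals 1 at $x$;*
2. *each vertex enters or leaves a support at most $\Lambda$ times in total, including initialization;*
3. *the total time is at most $M\Lambda$.*

*Proof.* Use $N$ in place of $n$, and truncate distances at $\Delta'=8\sigma^2\Delta$ in place of $\Delta$. Draw $O(q^2\log N)$ samples with $k=\kappa$ and $q=N^{1/\kappa}$. For each sampled set $S$, maintain the labels of Lemma 6 with $\alpha=2$, using Lemma 2.

For every scale $R$, sampled set $S$ and vertex $c$, let $\phi_{R,S,c}(x)$ be the number
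$$\frac{\min\{\,z_{S,c}(x)-2z_S(x),\ \ 8^\kappa R-z_S(x)\,\}}{3R}$$
clipped to $[0,1]$. This function is $1/R$-Lipschitz.

If it is positive at $x$, then $c$ owns $x$ and $2z_S(x)<\sigma R/2<\Delta'$. Lemma 6 gives $\operatorname{dist}(x,c)<\sigma R/2$. So the function is a bump.

For given $R$, $S$ and $x$, only the owner of $x$ can give a nonzero value. We can therefore recompute the affected values whenever a label of $x$ changes. Items 2 and 3 follow from Lemma 2.

For item 1, fix $x$, $R$ and a time. Consider the radii $r_i=2\cdot8^iR$ for $0\le i\le\kappa$, all smaller than $\Delta'$. Since $q^\kappa=N$, some $i<\kappa$ satisfies $|B(x,8r_i)|\le q|B(x,r_i)|$.

By Lemma 3(b), with probability at least $1/(4q^2)$ a given sample has a set $S$ that meets $B(x,8r_i)$ in a single point $c$, with $c\in B(x,r_i)$. Then $z_S(x)\le r_i$ and $z_{S,c}(x)\ge4r_i$. Both terms in the minimum are at least $3R$, so $\phi_{R,S,c}(x)=1$. Independence of the samples and a union bound finish the proof. ∎

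### 5.2 Lifting a kernel

Divide the updates into *phases*. Within a phase, let $G^-$ be the graph at the start of the phase minus the edges deleted since. Let $I$ be the surviving edges inserted during the phase, so that $G=G^-\cup I$. A *terminal* is an endpoint of any edge inserted during the phase. Run Lemma 7 on $G^-$.

A **hub** is either a bump of this family or a vertex. A bump $h$ has function $\phi_h$ and scale $R_h$. For a vertex $h$, let $\phi_h$ be its indicator function and let $R_h=0$. Write $x\in h$ when $\phi_h(x)>0$.

Define a graph $H$ on the hubs. It contains the edges of $I$. For each terminal $t$ and each bump $h\ni t$, it also contains an edge $th$ of length $\sigma R_h$.

Let $K'$ be a $\gamma'$-kernel for the metric of $H$ truncated at $\Delta$. Put $A=2\sigma\gamma'$, and define
$$\ell(x,h)=AR_h\big(1+4\sigma(1-\phi_h(x))\big),$$
$$K(x,y)=\min_{h\ni x,\ h'\ni y}\big[\ell(x,h)+K'(h,h')+\sigma R_{h'}\big].\tag{4}$$
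The cost $\ell$ rises steeply toward the boundary of a bump. As a result, a larger bump can take over without a jump in $K$.

**Lemma 8.** *If item 1 of Lemma 7 holds, then $K$ is a $16\sigma^2\gamma'$-kernel for $G$.*

*Proof.* Taking $h=x$ and $h'=y$ shows that $K\le\Delta$ and $K(x,x)=0$.

*Domination.* Suppose $K(x,y)<\Delta$, and let $h,h'$ attain (4). They are joined in $H$ by a path of length at most $K'(h,h')$. Prepend $x$ and append $y$, using steps of lengths $\sigma R_h\le\ell(x,h)$ and $\sigma R_{h'}$. The resulting walk has length at most $K(x,y)$.

Each bump on the walk lies between two vertices of its support. Its two steps can therefore be replaced by a path in $G^-$ that is no longer. Hence $K(x,y)\ge d(x,y)$.

*Lipschitz property.* Fix $y$, and put
$$g(h)=\min_{h'\ni y}\big[K'(h,h')+\sigma R_{h'}\big],\qquad f(x)=K(x,y)=\min_{h\ni x}\big[\ell(x,h)+g(h)\big].$$
The function $g$ is $\gamma'$-Lipschitz on $H$, and both $f$ and $g$ take values in $[0,\Delta]$. It suffices to prove
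$$f(x')\le f(x)+16\sigma^2\gamma'w$$
for each edge $xx'$ of $G$ with weight $w\le\Delta$.

For a terminal $t$ and any hub $h\ni t$, we have $g(t)\le g(h)+\gamma'\sigma R_h\le g(h)+\ell(t,h)$. Thus $f(t)=g(t)$. This handles the edges of $I$, since they belong to $H$.

Now let $xx'$ be an edge of $G^-$, and let $h$ attain $f(x)$. If $x'\in h$, then $h$ is a bump and
$$f(x')-f(x)\le\ell(x',h)-\ell(x,h)\le4\sigma Aw,$$
which suffices.

Suppose instead that $x'\notin h$. Then $R_h\phi_h(x)\le w$, so
$$\ell(x,h)\ge4\sigma A(R_h-w).\tag{5}$$
Let $R^+$ be the least power of two greater than $\sigma R_h+w$. Since $R_h\le f(x)\le\Delta$, we have
$$R^+\le2(\sigma R_h+w)\le4\sigma\Delta.$$
Choose a bump $h^+$ of scale $R^+$ with $\phi_{h^+}(x')=1$. Every vertex of $h$ is at distance less than $R^+$ from $x'$ in $G^-$, so it belongs to $h^+$. We claim that
$$g(h^+)\le g(h)+AR^+.\tag{6}$$

- If $h$ contains a terminal, then so does $h^+$, and $\operatorname{dist}_H(h,h^+)\le2\sigma R^+$. So (6) follows from the Lipschitz property of $g$.
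- Otherwise $h$ is isolated in $H$, and $K'(h,h')=\Delta$ for all $h'\ne h$. If $y\notin h$, then $g(h)=\Delta\ge g(h^+)$. If $y\in h$, then $y\in h^+$, so $g(h^+)\le\sigma R^+\le AR^+$.

Finally, $\ell(x',h^+)=AR^+$. Using (6) and then (5),
$$f(x')\le g(h)+2AR^+\le g(h)+4\sigma AR_h+4Aw\le f(x)+4(\sigma+1)Aw.$$
Since $4(\sigma+1)A\le16\sigma^2\gamma'$, the proof is complete. ∎

### 5.3 The recursive structure

An *instance of size $M$* has $M$ vertices, starts with no edges, and receives at most $M$ edge updates. Each vertex $y$ also has an *offset* $a(y)\in[0,\infty]$. Offsets are initially infinite and may be changed any number of times. A query at $x$ must return
$$Ka(x)=\min\Big\{\Delta,\ \min_y\,[K(x,y)+a(y)]\Big\}.$$

**Lemma 9.** *For an instance of size $M\le N$, whp one can maintain a $(16\sigma^2)^s$-kernel that depends only on the edge updates and the structure's random bits. All edge updates together take time $Mb\Lambda^{O(s)}$. Each offset change or query takes time at most $b\Lambda^{O(s)}$.*

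*Proof.* If $M<6\Lambda b$, take $K=d$ and answer queries by Dijkstra's algorithm.

Otherwise, use phases of $P=\lfloor M/(6\Lambda b)\rfloor$ edge updates. A phase has at most $2P$ terminals. By Lemma 7, the graph $H$ receives at most $P+2P\Lambda\le3P\Lambda$ edge updates, and these touch at most $6P\Lambda$ hubs.

In each phase, maintain $H$ in a fresh child instance of size $6P\Lambda\le M/b$. Assign a hub to a child vertex when an edge first touches it. Unassigned hubs are isolated. So the child's kernel extends to a kernel $K'$ on all hubs, by giving each new off-diagonal entry the value $\Delta$. Define $K$ by (4). The recursion has depth at most $s$, so Lemma 8 gives the stated Lipschitz constant.

*Queries.* Use one heap per hub to maintain
$$a'(h)=\sigma R_h+\min_{y\in h}a(y).$$
For assigned hubs, pass these values to the child as offsets. Rearranging the minima in (4), and using $\ell(x,x)=0$, gives
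$$Ka(x)=\min_{h\ni x}\big[\ell(x,h)+K'a'(h)\big].$$
For an assigned hub, $K'a'(h)$ is a child query. For an unassigned hub it equals $\min\{\Delta,a'(h)\}$.

*Time.* A vertex belongs to at most $\Lambda+1$ hubs. So an offset change or query causes at most $\Lambda+1$ operations of the same kind in the child. An offset change therefore costs $\Lambda^{O(s)}$, and a query costs $b\Lambda^{O(s)}$.

A phase has at most $M\Lambda$ support changes, including initialization. Each causes at most one offset change in the child, as does each assignment of a hub. Apart from the child's edge updates, a phase thus costs $M\Lambda^{O(s)}$. There are $O(M/P)=O(\Lambda b)$ phases.

The sizes of all children of an instance sum to $O(\Lambda M)$. So the sizes of all descendants sum to $M\Lambda^{O(s)}$, and the total time is $Mb\Lambda^{O(s)}$.

*Probability.* The edge updates of an instance depend only on the input and on the random bits of its ancestors. They are independent of its own random bits, so Lemma 7 applies. A union bound over the polynomially many phases and instances completes the proof. ∎

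**Proof of Theorem 3.** Work in epochs. If an epoch begins with $m'$ edges, create an instance of size $M=2(n+m')\le N$, padded with isolated vertices. Insert the current edges, and use the instance for the next $n+m'$ updates. The sizes of these instances sum to $O(n+Q)$.

Draw the samples and signs of Section 3 with $k=L$. For each of the $O(\log^2n)$ sampled sets $S$, run a copy of Lemma 9 with offsets $0$ on $S$ and $\infty$ elsewhere. Give all copies the *same* random bits, independent of the samples and signs.

The copies then represent one common kernel $K$, and their queries return $K(x,S)$ exactly. These values are labels, because a minimum of $\gamma$-Lipschitz functions is $\gamma$-Lipschitz.

Condition on the kernel and apply (3), with a union bound over times. The distortion is $O((16\sigma^2)^s\log n)=2^{O(s^3)}\log n$.

The amortized update time and the query time are
$$b\Lambda^{O(s)}\log^{O(1)}\Delta=n^{O(1/s)}\log^{O(s)}\Delta,$$
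up to factors depending only on $s$. Choose $s$ to be a sufficiently large multiple of $1/\eta$. ∎

## 6. Fully dynamic graphs with fast queries

**Proof of Theorem 4.** We insert Theorem 2 into the recursion of [10]. Throughout, $i$ is fixed, all instance sizes are $n^{\Theta(1)}$, and $\widehat O$ hides factors $n^{o(1)}\log^{O_i(1)}\Delta$.

We show by induction on $i$ that, for an instance of size $M$, we can maintain in total time $\widehat O(M^{1+1/i})$ a rooted tree with these properties:

- it contains the vertices, dominates $d$, and has expected stretch $O(\log^in)$;
- each root path can be listed in $O(\log\Delta)$ time;
- each root path consists of at most $i$ runs, and within a run the edge lengths successively double.

For $i=1$, rebuild the tree of Theorem 2 after every update.

For $i>1$, use phases of $P=\lceil M^{1-1/i}\rceil$ updates, with $G^-$, $I$ and terminals as in Section 5.2. Maintain the tree $T$ of Theorem 2 for $G^-$. Let $H$ consist of the root of $T$, the root paths of the terminals, and the edges $I$.

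By Theorem 2, whp $H$ receives $P\log^{O(1)}\Delta$ updates in a phase. Maintain a tree $T'$ for $H$ by induction, with independent randomness. Each component of $T-E(H)$ contains exactly one vertex of $H$. Hang the component from that vertex in $T'$, and call the resulting tree $T^*$.

A phase costs $\widehat O(M+P^{i/(i-1)})=\widehat O(M)$, and there are $O(M^{1/i})$ phases. If $H$ exceeds its update budget, we restart its structure with a larger one, so that only the running time depends on the whp event. A root path in $T^*$ follows one run in $T$ and then a root path in $T'$.

For domination, $d_{T^*}\ge\min\{\Delta,\operatorname{dist}_{T\cup I}\}\ge d$ on the vertices.

For stretch, condition on the history of $T$. Each edge of $T\cup I$ is then stretched by $O(\log^{i-1}n)$ in expectation. Also $\mathbb E\operatorname{dist}_{T\cup I}(u,v)\le O(\log n)\,d(u,v)$. This follows by applying Theorem 2 to the $G^-$-edges of a shortest path, or directly to $u,v$ if $d(u,v)=\Delta$. The induction is complete. The epochs from the proof of Theorem 3 now give amortized update time $\widehat O(m^{1/i})$.

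Finally, give each tree edge $e$ an independent uniform vector $\xi_e\in\{\pm1\}^D$, where $D=\lceil C\log n\rceil$. Let $\rho(x)$ be the sum of $w_e\xi_e$ over the root path of $x$, where $w_e$ is the length of $e$. It can be computed in $O(\log n\log\Delta)$ time.

Each coordinate of $\rho(u)-\rho(v)$ has absolute value at most $d_{T^*}(u,v)$. The $u$–$v$ path has at most $2i$ runs, so its heaviest edge has length at least $d_{T^*}(u,v)/(4i)$. Conditioning on all signs except that edge's, each coordinate is at least this large in absolute value with probability at least $1/2$. A Chernoff bound gives, whp for all pairs and times,
$$\frac{D^{1/p}}{16i}\,d_{T^*}(u,v)\le\|\rho(u)-\rho(v)\|_p\le D^{1/p}\,d_{T^*}(u,v).$$
Rescaling by $16iD^{-1/p}$ proves the theorem. ∎
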